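\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rex}{\rho^*_{\mathrm{ex}}}
\newcommand{\rtr}{\rho^*_{\mathrm{tr}}}
\newcommand{\rlin}{\rho^*_{\mathrm{lin}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Sharp thresholds and mountain pass solutions for the\\
nonlinear Schr\"odinger equation on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Schr\"odinger energy at prescribed mass on $\R^N\times M^k$, with $M^k$ a closed Riemannian manifold, for powers which are mass-subcritical in dimension $N$ but not in dimension $N+k$. We strengthen a theorem of Pierotti, Verzini and Yu and answer several questions raised in their paper.

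First, we find the sharp existence threshold of their local minimization problem, and we include the Sobolev critical power. Next, we show that there is no local minimizer of any kind for large mass, while for small mass the Euclidean soliton is the only one. For a generic metric ($k\ge2$) and every admissible power, we construct local minimizers which are not constant along $M^k$. Finally, for mass-supercritical and Sobolev subcritical powers, we obtain a positive solution of mountain pass type for every mass below the existence threshold.
\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification.} 35Q55, 58J05; 35B33, 58E05.}\\
{\footnotesize\textbf{Keywords.} Normalized solutions, product manifolds, Sobolev critical exponent, Morse index.}

\section{Introduction}

Let $(M^k,g)$ be a smooth, closed, connected Riemannian manifold of dimension $k\ge1$, and let $N\ge1$, $\alpha>0$. We write
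\[
X=\R^N_x\times M^k_y,\qquad n=N+k,\qquad p=2+\alpha .
\]
All functions are real valued, and integrals with no domain are over $X$. The standing waves of mass $\rho^2$ of the focusing Schr\"odinger equation on $X$ are given by the solutions $(u,\omega)\in H^1(X)\times\R$ of
\begin{equation}\label{eq:main}
-\Delta u+\omega u=|u|^\alpha u,\qquad \int u^2=\rho^2 .
\end{equation}
These are the critical points of
\[
E(u)=\frac12K(u)-\frac1pP(u),\qquad K(u)=\int|\nabla u|^2,\quad P(u)=\int|u|^p,
\]
on $S_\rho=\{u\in H^1(X):\|u\|_2=\rho\}$. By a \emph{local minimizer} we mean any $u\in S_\rho$ minimizing $E$ on some $H^1$-neighborhood of $u$ in $S_\rho$. A function is \emph{trivial} if it does not depend on $y$.

For $\alpha<4/N$, let $U$ be the positive radial $H^1(\R^N)$ solution of $-\Delta U+U=U^{1+\alpha}$. Problem \eqref{eq:main} has the trivial solution
\[
Z_\rho(x)=\omega_\rho^{1/\alpha}U(\sqrt{\omega_\rho}\,x),\qquad\text{where}\quad
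\rho^2=\mathrm{vol}(M^k)\,\|U\|_{L^2(\R^N)}^2\,\omega_\rho^{\frac2\alpha-\frac N2},
\]
and we set $I_\rho=E(Z_\rho)$. Terracini, Tzvetkov and Visciglia \cite{TTV} proved that, for $\alpha<4/n$, $E$ has global minimizers on every $S_\rho$, which are trivial below a critical mass and nontrivial above it. For $\alpha>4/n$ the energy is unbounded below. Pierotti, Verzini and Yu \cite{PVY} therefore considered
\begin{equation}\label{eq:m}
m_\rho(t)=\inf\{E(u):u\in S_\rho,\ K(u)<t\rho^2\}
\end{equation}
and obtained the following result.

\begin{theorem}[{\cite[Thm.~1.2]{PVY}}]\label{thm:PVY}
Let $4/n\le\alpha<4/N$ and $(n-2)\alpha<4$. There are $t^*>0$ and $0<\rtr\le\rex<\infty$ such that $m_\rho(t^*)$ is achieved for $\rho<\rex$. The minimizers are trivial for $\rho<\rtr$ and nontrivial for $\rtr<\rho<\rex$.
\end{theorem}

Four issues are left open in \cite[Remarks 1.3, 1.8, 1.10, 1.11]{PVY}. The condition $\rho<\rex$ is only sufficient, and no non-existence result is known. The Sobolev critical power is excluded. The energy has a mountain pass geometry, but no corresponding solution is found. Finally, nontrivial local minimizers are obtained only in special examples. Soave, Verzini and Villata \cite{SVV} have since proved an analogue of Theorem \ref{thm:PVY} with a compact metric graph in place of $M^k$, again under a sufficient condition on the mass. They also computed the mass at which the trivial solution ceases to be a local minimizer. To our knowledge the four issues have remained open, and the purpose of this paper is to address them.

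We assume throughout that
\begin{equation}\label{eq:alpha}
\frac4n\le\alpha<\frac4N,\qquad (n-2)\alpha\le4 .
\end{equation}
This includes the Sobolev critical power whenever $k\ge3$. For $t>0$ we define
\begin{equation}\label{eq:rex}
F(t)=\sup\{P(v):v\in S_1,\ K(v)<t\},\qquad
\rex(t)=\left(\frac2p\,\inf_{0<s<t}\frac{F(t)-F(s)}{t-s}\right)^{-1/\alpha}.
\end{equation}
Our first result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:alpha}.
\begin{enumerate}
\item For every $t>0$ we have $0<\rex(t)<\infty$. If $\rho<\rex(t)$, then $m_\rho(t)$ is achieved by a positive solution of \eqref{eq:main}, and minimizing sequences are relatively compact up to translations in $x$. If $\rho>\rex(t)$, then $m_\rho(t)$ is not achieved.
\item There are $0<\underline\rho\le\overline\rho<\infty$, depending only on $N$, $\alpha$ and $(M^k,g)$, with the following properties. If $\rho<\underline\rho$, the local minimizers of $E$ on $S_\rho$ are exactly the functions $\pm Z_\rho(\cdot-x_0)$, $x_0\in\R^N$. If $\rho>\overline\rho$, then $E$ has no local minimizer on $S_\rho$.
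\item For every $t>0$ there is $\rtr(t)\in(0,\rex(t)]$ with the following properties. If $\rho<\rtr(t)$, then $m_\rho(t)=I_\rho$ and the minimizers are the functions $\pm Z_\rho(\cdot-x_0)$. If $\rtr(t)<\rho<\rex(t)$, then $m_\rho(t)<I_\rho$ and all minimizers are nontrivial.
\end{enumerate}
\end{theorem}

Let $\mu_1>0$ be the first nonzero eigenvalue of $-\Delta_y$ on $M^k$, with eigenfunction $\varphi_1$. Let $-\nu<0$ be the lowest eigenvalue of $\ell=-\Delta_x+1-(1+\alpha)U^\alpha$ on $\R^N$. We define $\rlin$ by
\[
\omega_{\rlin}=\mu_1/\nu .
\]
As in \cite[Thm.~1.5]{SVV}, $Z_\rho$ is a local minimizer for $\rho<\rlin$ and is not one for $\rho>\rlin$ (Proposition \ref{prop:lin}). Generically, other local minimizers take its place.

\begin{theorem}\label{thm:generic}
Assume \eqref{eq:alpha}, and suppose that
\begin{equation}\label{eq:generic}
\mu_1\text{ is simple}\qquad\text{and}\qquad\int_{M^k}\varphi_1^3\ne0 .
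\end{equation}
Then there is $\delta>0$ such that, for $\rlin<\rho<\rlin+\delta$, $E$ has a positive nontrivial local minimizer on $S_\rho$, with energy below $I_\rho$. If $k\ge2$, the metrics satisfying \eqref{eq:generic} form an open and dense set in the $C^\infty$ topology.
\end{theorem}

The next theorem provides the mountain pass solution.

\begin{theorem}\label{thm:MP}
Let $4/n<\alpha<4/N$ and $(n-2)\alpha<4$. Suppose that either $\rho<\rex(t)$ for some $t>0$, or $\rho<\rlin$. Then there are $w_0,w_1\in S_\rho$ such that, with $\Gamma$ the set of continuous paths in $S_\rho$ from $w_0$ to $w_1$,
\begin{equation}\label{eq:c}
c:=\inf_{\gamma\in\Gamma}\max_{s\in[0,1]}E(\gamma(s))>\max\{E(w_0),E(w_1)\},
\end{equation}
and \eqref{eq:main} has a positive solution with energy $c$. In the first case $c>m_\rho(t)$. In the second case $c>I_\rho$ and the solution is nontrivial.
\end{theorem}

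\begin{remark}
Theorem \ref{thm:main} with $t=t^*$ contains Theorem \ref{thm:PVY}, and the existence threshold of \cite{PVY} is at most $\rex(t^*)$. The upper bounds in \eqref{eq:alpha} cannot be raised. If $\alpha>4/N$, dilating in $x$ shows that there are no local minimizers. If $(n-2)\alpha>4$, then $E=-\infty$ on a dense subset of $S_\rho$. For $\alpha\ge4/N$ on waveguides see \cite{Luo} and the references there.
\end{remark}

\begin{remark}
Quantities like $F$ were used on the ball in \cite{NTV}. On bounded domains and for Sobolev subcritical powers, mass bounds for solutions of bounded Morse index were obtained in \cite{PV} by blow-up analysis. Our proof of part 2 uses only integral estimates, which is why it covers the critical power.
\end{remark}

\begin{remark}
The closest results to Theorem \ref{thm:MP} are those of Jeanjean and Song \cite{JS}, for a partial confinement in $\R^3$, and of He, Ikoma and Ji \cite{HIJ}, for periodic potentials and small mass. From \cite{JS} we take the idea of approximating by compact problems with symmetric solutions. We also use the monotonicity trick \cite{Struwe,Jeanjean} with the Morse index information of \cite{BCJS}. The Pohozaev bound and the Liouville theorem on which \cite{JS} relies are not available on $X$, and we replace both by Morse index estimates.
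\end{remark}

\begin{remark}
In \cite[Prop.~1.12]{PVY}, nontrivial local minimizers are found for a suitable metric and $\alpha$ close to $4/n$. Theorem \ref{thm:generic} covers generic metrics and all powers. Its mechanism is the exchange of stability at a transcritical bifurcation \cite{CR}; on $\R\times\sph^1$ the bifurcation is instead a pitchfork \cite{Yamazaki}. We do not claim that these local minimizers achieve \eqref{eq:m}.
\end{remark}

Some assumption on the metric is necessary in Theorem \ref{thm:generic}. In the following example the threshold for all local minimizers is explicit.

\begin{proposition}\label{prop:sphere}
Let $N=1$, let $M^k=\sph^k$ be the unit round sphere, $k\ge3$, and let $\alpha=4/(k-1)$. Then every local minimizer is trivial. Local minimizers exist if $\omega_\rho<(k-1)^2/4$, and do not exist if $\omega_\rho>(k-1)^2/4$. In particular $\rtr(t)=\rex(t)$ for every $t>0$.
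\end{proposition}

\begin{remark}
The upper bound for $\rtr$ in \cite[Prop.~5.1]{PVY} is deduced from the sign of $E''(Z_\rho)$, whereas the Hessian on $S_\rho$ is $E''(Z_\rho)+\omega_\rho\|\cdot\|_2^2$. The last term matters. For $N=1$ that bound corresponds to $\omega_\rho=\mu_1(4+\alpha)/(4+5\alpha+2\alpha^2)$. If $\alpha\le3$ this is smaller than $\mu_1/\nu=4\mu_1/(\alpha(4+\alpha))$, so $Z_\rho$ is still a local minimizer just above it. The constrained Hessian gives $\rtr(t)\le\rlin$ instead. Theorem \ref{thm:PVY} is not affected. We do not use that bound, nor the examples on spheres derived from it.
\end{remark}

\begin{remark}
The threshold $\rex(t)$ is sharp for problem \eqref{eq:m}. For a general metric we do not know whether the masses admitting some local minimizer form an interval. We also leave open the behavior exactly at the thresholds, and Theorem \ref{thm:MP} at the Sobolev critical power.
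\end{remark}

Section \ref{sec:prelim} collects preliminary facts. Theorem \ref{thm:main} is proved in Sections \ref{sec:ex} and \ref{sec:all}. Sections \ref{sec:generic}, \ref{sec:MP} and \ref{sec:sphere} deal with Theorem \ref{thm:generic}, Theorem \ref{thm:MP} and Proposition \ref{prop:sphere}, respectively.

\section{Preliminary results}\label{sec:prelim}

We set $\theta=n\alpha/2\in[2,p]$ and $\beta=N\alpha/4\in(0,1)$, and we write $\|\cdot\|$ for the norm of $H^1(X)$. The functional $E$ is of class $C^2$ on $H^1(X)$. The Gagliardo--Nirenberg inequality on $X$ (see \cite[Sec.~2]{PVY}) reads
\begin{equation}\label{eq:GN}
P(u)\le A\left(K(u)+B\|u\|_2^2\right)^{\theta/2}\|u\|_2^{p-\theta}.
\end{equation}
We split $K=K_x+K_y$ according to the two factors; $K_x(u)>0$ unless $u=0$. The dilation $u^h=h^{N/2}u(hx,y)$ preserves $S_\rho$ and $K_y$, and
\begin{equation}\label{eq:dil}
K_x(u^h)=h^2K_x(u),\qquad P(u^h)=h^{2\beta}P(u).
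\end{equation}

We use the following Euclidean facts.
\begin{itemize}
\item The positive trivial solutions of \eqref{eq:main} are the translates of $Z_\rho$: the Pohozaev identity gives $\omega>0$, and then \cite{GNN,Kwong} apply. They minimize $E$ among the trivial elements of $S_\rho$ \cite{CL}.
\item The operator $\ell$ has exactly one negative eigenvalue $-\nu$, with eigenfunction $\phi>0$, $\|\phi\|_{L^2(\R^N)}=1$. Moreover $\ell$ is coercive on the functions of $H^1(\R^N)$ which are $L^2$-orthogonal to $U,\partial_1U,\dots,\partial_NU$ \cite{Weinstein,Kwong}.
\end{itemize}
Since $(-\Delta+1-U^\alpha)\phi=(\alpha U^\alpha-\nu)\phi\le0$ for large $|x|$, the comparison principle gives
\begin{equation}\label{eq:phi}
\phi\le CU .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $u\in S_\rho$ be a local minimizer. Then $u$ solves \eqref{eq:main} with $\omega\ge0$, either $u>0$ or $u<0$, and
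\begin{equation}\label{eq:poh}
K_x(u)=\frac{2\beta}pP(u).
\end{equation}
Moreover, for every bounded Lipschitz function $\chi$ on $X$,
\begin{equation}\label{eq:poinc}
\alpha\int(\chi-\bar\chi)^2|u|^p\le\int|\nabla\chi|^2u^2,\qquad\text{where }\ \bar\chi=\rho^{-2}\int\chi u^2 .
\end{equation}
\end{lemma}

\begin{proof}
The equation holds by the Lagrange multiplier rule, and \eqref{eq:poh} follows by differentiating $E(u^h)$ at $h=1$. The second order condition is
\begin{equation}\label{eq:Q}
Q_u(\psi):=\int\left(|\nabla\psi|^2+\omega\psi^2-(1+\alpha)|u|^\alpha\psi^2\right)\ge0\qquad\text{whenever }\int u\psi=0 .
\end{equation}
Take $\psi\in C_c^\infty(X)$, translate it to infinity in $x$ and project it on $u^\perp$. In the limit \eqref{eq:Q} gives $K(\psi)+\omega\|\psi\|_2^2\ge0$, and $\omega\ge0$ follows by \eqref{eq:dil} with $\psi$ trivial.

Testing the equation with $u^\pm$ gives $Q_u(au^++bu^-)=-\alpha\left(a^2P(u^+)+b^2P(u^-)\right)$. By \eqref{eq:Q}, one of $u^\pm$ vanishes. Elliptic regularity and the strong maximum principle give the strict sign.

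Testing the equation with $\chi^2u$ gives
\[
Q_u(\chi u)=\int|\nabla\chi|^2u^2-\alpha\int\chi^2|u|^p .
\]
Applying this to $\chi-\bar\chi$ and using \eqref{eq:Q}, we obtain \eqref{eq:poinc}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part 1}\label{sec:ex}

By \eqref{eq:GN}, $F(t)$ and $m_\rho(t)$ are finite. Dilating a trivial function with $h\to0$ shows that $m_\rho(t)<0$. The next lemma excludes dichotomy and concentration by the same concavity argument, with no smallness assumption.

\begin{lemma}\label{lem:compact}
Let $(u_j)$ be a minimizing sequence for $m_\rho(t)$ with $\limsup K(u_j)<t\rho^2$. Then, up to a subsequence and translations in $x$, it converges in $H^1(X)$.
\end{lemma}

\begin{proof}
We pass to subsequences freely, so that all bounded quantities below converge. Since $m_\rho(t)<0$, we have $P_\infty:=\lim P(u_j)>0$.

Suppose that, for $\tau$ near $1$, we have sequences $(w_j^\tau)_j$ with $w_j^1=u_j$ and
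\[
\|w_j^\tau\|_2\to\rho,\qquad K(w_j^\tau)\to\mathcal K(\tau),\qquad P(w_j^\tau)\to\mathcal P(\tau),
\]
where $\mathcal K$ is affine and $\mathcal P$ is convex. Since $\mathcal K(1)<t\rho^2$, the functions $\rho w_j^\tau/\|w_j^\tau\|_2$ are admissible in \eqref{eq:m} for $\tau$ near $1$ and $j$ large. Hence the concave function $\mathcal K/2-\mathcal P/p$ has a local minimum at $\tau=1$. It follows that
\begin{equation}\label{eq:concave}
\mathcal K/2-\mathcal P/p\ \text{ is constant, and }\ \mathcal P\ \text{ is affine, near }\tau=1 .
\end{equation}

\emph{Step 1: some translates of $u_j$ have a nonzero weak limit.} Otherwise, by Lions' vanishing lemma \cite{Lions}, $u_j\to0$ in $L^q$ for every Sobolev subcritical $q>2$. If $p$ is subcritical, this contradicts $P_\infty>0$. If $p$ is critical, fix $q\in(2,p)$ and set
\[
a_j=\max\{-1,\min\{u_j,1\}\},\qquad b_j=u_j-a_j .
\]
Both $P(a_j)$ and $\|b_j\|_2^2$ are at most $\|u_j\|_q^q\to0$, and $\nabla a_j\cdot\nabla b_j=0$. Thus $w_j^\tau=a_j+\sqrt\tau\,b_j$ is as above, with $\mathcal P(\tau)=\tau^{p/2}P_\infty$. This contradicts \eqref{eq:concave}.

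\emph{Step 2: strong convergence.} After translations, $u_j\to u\ne0$ weakly and a.e. Let $r_j=u_j-u$, and let $M_r,K_r,P_r$ be the limits of $\|r_j\|_2^2$, $K(r_j)$, $P(r_j)$. Then $\|u\|_2^2+M_r=\rho^2$. Define the affine function $\sigma(\tau)$ by $\sigma\|u\|_2^2+\tau M_r=\rho^2$, and put $w_j^\tau=\sqrt\sigma\,u+\sqrt\tau\,r_j$. By the Brezis--Lieb lemma \cite{BL},
\[
\mathcal K(\tau)=\sigma K(u)+\tau K_r,\qquad\mathcal P(\tau)=\sigma^{p/2}P(u)+\tau^{p/2}P_r .
\]
By \eqref{eq:concave}, $P_r=0$ and $\sigma$ is constant, that is, $M_r=0$. Then $\mathcal K$ is constant too, so $K_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Let $D$ be the infimum in \eqref{eq:rex}. For $s<t$, the dilation with $h^2=t/s$ gives $F(t)\ge(t/s)^\beta F(s)$. Since $1-(s/t)^\beta\ge\beta(1-s/t)$, we get $\beta F(t)/t\le D\le F(t)/t$. Hence $0<\rex(t)<\infty$.

For $v\in S_1$ we have
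\begin{equation}\label{eq:scale}
E(\rho v)=\rho^2\left(\frac12K(v)-\frac{\rho^\alpha}pP(v)\right).
\end{equation}
Setting $f(s)=s/2-\rho^\alpha F(s)/p$, we deduce that $m_\rho(t)\le\rho^2f(s)$ for $0<s\le t$.

If $\rho<\rex(t)$, then $f(s)<f(t)$ for some $s<t$, so that
\begin{equation}\label{eq:gap}
m_\rho(t)<\rho^2f(t).
\end{equation}
An admissible sequence with $K(u_j)\to t\rho^2$ satisfies $\liminf E(u_j)\ge\rho^2f(t)$. Thus Lemma \ref{lem:compact} applies to every minimizing sequence. The limit is admissible and achieves $m_\rho(t)$. It is a local minimizer, so by Lemma \ref{lem:basic} it is a positive solution, up to sign.

Conversely, let $\rho v$ achieve $m_\rho(t)$, and let $s_0=K(v)<t$. For $s_0<s<t$ we have $P(v)\le F(s)$, hence $s_0/2-\rho^\alpha F(s)/p\le f(t)$. Therefore
\[
\frac{\rho^\alpha}pD\,(t-s)\le\frac{\rho^\alpha}p\left(F(t)-F(s)\right)\le\frac{t-s_0}2 .
\]
Letting $s\to s_0$ gives $\rho\le\rex(t)$.
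\end{proof}

\section{Proof of Theorem \ref{thm:main}, parts 2 and 3}\label{sec:all}

In the next two lemmas $u>0$ is an arbitrary local minimizer on $S_\rho$, and $P=P(u)$, $K=K(u)$. Constants depend only on $N$, $\alpha$ and $(M^k,g)$. Since $\omega\ge0$, the equation gives $K\le P$.

\begin{lemma}\label{lem:conc}
There is $z_0=(x_0,y_0)\in X$ such that
\begin{equation}\label{eq:moment}
\int\dist(\cdot,z_0)^2u^p\le C\rho^2 .
\end{equation}
Moreover $\rho\le C$.
\end{lemma}

\begin{proof}
If $\chi$ is bounded and $1$-Lipschitz, \eqref{eq:poinc} gives
\[
\iint\left(\chi(z)-\chi(z')\right)^2u^p(z)u^p(z')\,dz\,dz'\le2P\int(\chi-\bar\chi)^2u^p\le\frac2\alpha P\rho^2 .
\]
By truncation and Fatou's lemma, the bound on the double integral holds for unbounded $\chi$ as well. We apply it to $x_1,\dots,x_N$ and to the components of a fixed embedding of $M^k$ in a Euclidean space. Summing,
\[
\iint\dist(z,z')^2u^p(z)u^p(z')\,dz\,dz'\le CP\rho^2,
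\]
and \eqref{eq:moment} follows for some $z_0$.

Now take $\chi=\min\{\dist(\cdot,z_0),L\}$. By \eqref{eq:moment} and \eqref{eq:poinc},
\[
\bar\chi\sqrt P\le\left(\int\chi^2u^p\right)^{1/2}+\left(\int(\chi-\bar\chi)^2u^p\right)^{1/2}\le C_1\rho .
\]
Letting $L\to\infty$ and using Chebyshev's inequality, we see that at least half of the mass of $u$ lies in the ball $B_r(z_0)$, where $r=2C_1\rho/\sqrt P$. Since $N\le4/\alpha\le n$, this ball has volume at most $C\min\{r^N,r^n\}\le Cr^{4/\alpha}$. By H\"older's inequality,
\[
\frac{\rho^2}2\le Cr^{4/p}P^{2/p}=C'\rho^{4/p}.
\]
Since $4/p<2$, this bounds $\rho$.
\end{proof}

\begin{lemma}\label{lem:virial}
If $\rho$ is small enough, then $P\le C\rho^2$.
\end{lemma}

\begin{proof}
If $\theta=2$, then \eqref{eq:GN} gives $P\le A\rho^\alpha(P+B\rho^2)$, which suffices. Let $\theta>2$, and set $d(y)=\dist(y,y_0)$. Testing the equation with $d^2u$, and using $\omega\ge0$ and \eqref{eq:moment}, we get
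\begin{equation}\label{eq:moment2}
\int d^2|\nabla u|^2\le2\int d^2u^p+4\rho^2\le C\rho^2 .
\end{equation}

Let $W$ be the vector field on $M^k$ given in normal coordinates at $y_0$ by $\zeta(|y|)y$. Here $\zeta$ is a fixed cut-off, equal to $1$ near $0$ and vanishing beyond half the injectivity radius. The derivatives of $W$ are bounded independently of $y_0$. Let $\Theta_s$ be the flow of the field $(x,W(y))$ on $X$, let $J_s$ be its Jacobian, and put $u_s=J_s^{1/2}\,u\circ\Theta_s$. This is a continuous curve in $S_\rho$ with $u_0=u$. After a change of variables,
\[
e(s):=E(u_s)=\int\left(\frac12a_s(\nabla u,\nabla u)+u\,b_s\cdot\nabla u+c_su^2-\frac1pq_su^p\right).
\]
The coefficients do not depend on $x$ and are smooth in $(s,y)$, with bounds independent of $y_0$ for $|s|\le1$. On $\{y=y_0\}$, which is invariant, $D\Theta_s=e^s\mathrm{Id}$. Hence $a_s=e^{2s}\mathrm{Id}$ and $q_s=e^{\theta s}$ there. It follows that
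\[
e'(0)=K-\frac\theta pP+O(R),\qquad e''(0)=2K-\frac{\theta^2}pP+O(R),
\]
where
\[
R=\int\left(d\,|\nabla u|^2+d\,u^p+u|\nabla u|+u^2\right)\le C\left(\rho\sqrt P+\rho^2\right)
\]
by the Cauchy--Schwarz inequality, \eqref{eq:moment}, \eqref{eq:moment2} and $K\le P$. Local minimality gives $e''(0)-2e'(0)\ge0$. Thus $\theta(\theta-2)P\le C(\rho\sqrt P+\rho^2)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
The existence of $\overline\rho$ is contained in Lemma \ref{lem:conc}. For small $\rho$ we use a classical argument of Ni and Takagi \cite{NT}. Let $u>0$ be a local minimizer, let $\bar u(x)$ be its average over $M^k$, and let $w=u-\bar u$. The Poincar\'e inequality on $M^k$ and \eqref{eq:GN} give $\|w\|_p^2\le CK(w)$. Testing the equation with $w$, we find
\[
K(w)\le\int\left(u^{1+\alpha}-\bar u^{1+\alpha}\right)w\le(1+\alpha)\int(u^\alpha+\bar u^\alpha)w^2\le CP(u)^{\alpha/p}K(w).
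\]
By Lemma \ref{lem:virial}, $w=0$ when $\rho$ is small, so $u$ is a translate of $Z_\rho$. Conversely, part 1 provides a local minimizer for small $\rho$. By invariance, all the functions $\pm Z_\rho(\cdot-x_0)$ are then local minimizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
We define
\[
\rtr(t)=\sup\{\rho<\rex(t):Z_\rho\text{ achieves }m_\rho(t)\},
\]
which is positive by parts 1 and 2. By Lemma \ref{lem:basic}, a trivial minimizer is of the form $\pm Z_\rho(\cdot-x_0)$.

Let $\rho_1<\rtr(t)$, and choose $\rho_2>\rho_1$ such that $Z_{\rho_2}=\rho_2v_2$ achieves $m_{\rho_2}(t)$. Let $\rho_1v_1$ be any minimizer for $m_{\rho_1}(t)$, and write $s_i=K(v_i)$, $P_i=P(v_i)$. By \eqref{eq:scale} and minimality,
\[
\frac{\rho_1^\alpha}p(P_2-P_1)\le\frac{s_2-s_1}2\le\frac{\rho_2^\alpha}p(P_2-P_1).
\]
Hence $P_2\ge P_1$ and $s_2\ge s_1$. If $s_1=s_2$, then $P_1=P_2$ and $\rho_1v_2$ is also a minimizer. This is impossible, because $\rho_1v_2$ and $\rho_2v_2$ cannot both satisfy \eqref{eq:poh}. So $s_1<s_2$.

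Each $v_i$ maximizes $P$ on $S_1\cap\{K=s_i\}$. Let $b=K_y(v_1)<s_1$. We dilate $v_2$ until $K=s_1$, and $v_1$ until $K=s_2$. By \eqref{eq:dil},
\[
P_1\ge\left(\frac{s_1}{s_2}\right)^\beta P_2,\qquad P_2\ge\left(\frac{s_2-b}{s_1-b}\right)^\beta P_1 .
\]
Multiplying, we get $b(s_2-s_1)\le0$. Thus $b=0$, and $v_1$ is trivial.

Now let $\rtr(t)<\rho<\rex(t)$, and let $u$ be a minimizer. It is nontrivial by the definition of $\rtr(t)$. Choose $h$ with $K(Z_\rho^h)=K(u)$. Then $P(u)\ge h^{2\beta}P(Z_\rho)$, and \eqref{eq:poh}, which holds for both $u$ and $Z_\rho$, gives
\[
h^2K(Z_\rho)\ge K_x(u)=\frac{2\beta}pP(u)\ge h^{2\beta}K(Z_\rho).
\]
So $h\ge1$ and $K(Z_\rho)\le K(u)<t\rho^2$. Therefore $Z_\rho$ is admissible in \eqref{eq:m}. Since it is not a minimizer, $m_\rho(t)<I_\rho$.
\end{proof}

\section{Local minimality of \texorpdfstring{$Z_\rho$}{Z} and proof of Theorem \ref{thm:generic}}\label{sec:generic}

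As in \cite{TTV}, we set $u(x,y)=\omega_\rho^{1/\alpha}v(\sqrt{\omega_\rho}\,x,y)$ and $\lambda=1/\omega_\rho$. This sends $Z_\rho$ to $U$ and $S_\rho$ to the fixed sphere $S=\{\|v\|_2=\|U\|_2\}$, the norms being taken on $X$. Up to a positive factor and an additive constant, $E$ becomes
\[
\mathcal J_\lambda(v)=\frac12K_x(v)+\frac\lambda2K_y(v)+\frac12\|v\|_2^2-\frac1pP(v).
\]
We have $\mathcal J_\lambda'(U)=0$ and $\mathcal J_\lambda''(U)=L_\lambda:=\ell-\lambda\Delta_y$. The condition $\rho<\rlin$ becomes $\lambda>\lambda_*:=\nu/\mu_1$.

Let $\mathcal T\subset H^1(X)$ be the $L^2$-orthogonal complement of $U,\partial_1U,\dots,\partial_NU$. For small $h\in\mathcal T$ we put
\[
v(h)=\left(1-\|h\|_2^2/\|U\|_2^2\right)^{1/2}U+h\in S,\qquad\mathcal F_\lambda(h)=\mathcal J_\lambda(v(h))-\mathcal J_\lambda(U).
\]
By the implicit function theorem, every $v\in S$ close to $U$ has a translate of the form $v(h)$. The translation depends continuously on $v$, and is zero if $v$ is already of this form. Hence local minimizers of $\mathcal F_\lambda$ near $0$ give local minimizers of $\mathcal J_\lambda$ on $S$. The function $\mathcal F_\lambda$ is $C^2$, its second derivative is continuous in $(\lambda,h)$, and $\mathcal F_\lambda'(0)=0$, $\mathcal F_\lambda''(0)=L_\lambda$.

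Let $(\varphi_j)_{j\ge0}$ be an orthonormal basis of eigenfunctions of $-\Delta_y$, with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\dots$ For $h=\sum_jh_j(x)\varphi_j(y)$,
\begin{equation}\label{eq:modes}
\langle L_\lambda h,h\rangle=\sum_{j\ge0}\langle(\ell+\lambda\mu_j)h_j,h_j\rangle ,
\end{equation}
and $h\in\mathcal T$ means that $h_0$ is orthogonal to $U$ and to all $\partial_iU$. The function $\psi=\phi\varphi_1$ lies in $\mathcal T$ and satisfies $L_\lambda\psi=(\lambda\mu_1-\nu)\psi$.

The following is the counterpart of \cite[Thm.~1.5]{SVV} for manifolds.

\begin{proposition}\label{prop:lin}
Let $\mathcal O$ be the set of translates of $Z_\rho$. If $\rho<\rlin$, there are $c_0,\delta_0>0$ such that
\[
E(u)\ge I_\rho+c_0\dist_{H^1}(u,\mathcal O)^2\qquad\text{for }u\in S_\rho\text{ with }\dist_{H^1}(u,\mathcal O)\le\delta_0 .
\]
If $\rho>\rlin$, then $Z_\rho$ is not a local minimizer.
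\end{proposition}

\begin{proof}
If $\lambda>\lambda_*$, then \eqref{eq:modes} shows that $L_\lambda$ is coercive on $\mathcal T$ for the $L^2$ norm. Since $U$ is bounded, it is coercive for the $H^1$ norm too. Taylor's formula for $\mathcal F_\lambda$ gives the first claim. If $\lambda<\lambda_*$, then $\langle L_\lambda\psi,\psi\rangle<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\emph{Step 1: expansion of the energy.} Assume \eqref{eq:generic}, and choose the sign of $\varphi_1$ so that
\[
\kappa:=-\frac{\alpha(1+\alpha)}6\int_{\R^N}U^{\alpha-1}\phi^3\int_{M^k}\varphi_1^3>0 .
\]
The first integral is finite by \eqref{eq:phi}. We write $h=a\psi+w$, with $w\in\mathcal T'=\mathcal T\cap\psi^\perp$. We have $\mu_2>\mu_1$, and $\ell\ge0$ on $\phi^\perp$. So \eqref{eq:modes} shows that $L_{\lambda_*}$ is coercive on $\mathcal T'$. Hence there are $c_1,\delta_1>0$ such that
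\begin{equation}\label{eq:convex}
D_w^2\mathcal F_\lambda(a\psi+w)\ge c_1\ \text{ on }\mathcal T',\qquad\text{for }|a|,\ \|w\|,\ |\lambda-\lambda_*|\le\delta_1 .
\end{equation}

Now $v(a\psi)=U+a\psi+bU$ with $b=O(a^2)$. By \eqref{eq:phi} this equals $U(1+f_a)$ with $\|f_a\|_\infty\le C|a|$, so the nonlinearity can be expanded pointwise, whatever the value of $\alpha$. Put $\eta=\nu-\lambda\mu_1$. Since $L_\lambda\psi=-\eta\psi$ is orthogonal to $U$ and to $\mathcal T'$, we obtain, uniformly for $\lambda$ near $\lambda_*$,
\[
\mathcal F_\lambda(a\psi)=-\frac\eta2a^2+\kappa a^3+O(a^4)
\]
and
\[
D_w\mathcal F_\lambda(a\psi)[w]=\mathcal J_\lambda'(v(a\psi))[w]=b\langle L_\lambda U,w\rangle+O(a^2)\int U^{1+\alpha}|w|=O(a^2)\|w\| .
\]
Together with \eqref{eq:convex} and Young's inequality, this gives
\begin{equation}\label{eq:lower}
\mathcal F_\lambda(a\psi+w)\ge-\frac\eta2a^2+\kappa a^3-Ca^4+\frac{c_1}4\|w\|^2 .
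\end{equation}

\emph{Step 2: the local minimizer.} Let $\eta>0$ be small, that is, let $\rho$ be slightly larger than $\rlin$. Consider
\[
\mathcal D=\{a\psi+w:\ 0\le a\le\eta/\kappa,\ w\in\mathcal T',\ \|w\|\le\delta_1\}.
\]
On $\mathcal D$ the function $\mathcal F_\lambda$ is continuous and convex in $w$, and uniformly Lipschitz in $a$. It is therefore weakly lower semicontinuous, and attains its minimum. The minimum is negative, because at $a=\eta/(3\kappa)$, $w=0$ the value is $-\eta^3/(54\kappa^2)+O(\eta^4)$.

By \eqref{eq:lower}, for small $\eta$ we have $\mathcal F_\lambda\ge0$ on each of the three parts $\{a=0\}$, $\{a=\eta/\kappa\}$, $\{\|w\|=\delta_1\}$ of $\partial\mathcal D$. Thus the minimum point is interior. It gives a local minimizer of $E$ on $S_\rho$ with energy below $I_\rho$. This is nontrivial, and by Lemma \ref{lem:basic} we may take it positive.

\emph{Step 3: genericity.} Condition \eqref{eq:generic} is open, because a simple eigenvalue and its eigenfunction depend continuously on the metric. For $k\ge2$, the metrics with simple $\mu_1$ are dense \cite{Uhlenbeck,BU}. So let $\mu_1$ be simple, write $\varphi=\varphi_1$, and suppose that $\int_{M^k}\varphi^3=0$. Then there is a smooth $f\perp\varphi$ such that
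\[
-\Delta_yf-\mu_1f=\varphi^2 .
\]
Let $T$ be the trace-free part of the symmetric tensor $\frac12(\nabla\varphi\otimes\nabla f+\nabla f\otimes\nabla\varphi)$, and let $g_s=g(e^{-sT}\cdot,\cdot)$. These metrics have the same volume form as $g$. For small $s$, their first nonzero eigenvalue $\mu(s)$ is simple. The normalized eigenfunction $\varphi^s$ is smooth in $s$ and satisfies
\[
\int_{M^k}g(e^{sT}\nabla\varphi^s,\nabla f)=\mu(s)\int_{M^k}\varphi^sf .
\]
Differentiating at $s=0$ and using the equation for $f$, we get
\[
\frac d{ds}\Big|_{s=0}\int_{M^k}(\varphi^s)^3=-3\int_{M^k}g(T\nabla\varphi,\nabla f)\le-\frac32\int_{M^k}|\nabla\varphi|^2|\nabla f|^2,
\]
where the inequality uses $k\ge2$. If the last integral vanished, $f$ would be locally constant on the nonempty open set $\{\nabla\varphi\ne0\}$. By its equation, so would $\varphi^2$, which is absurd. Hence $g_s$ satisfies \eqref{eq:generic} for small $s\ne0$.
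\end{proof}

\section{Proof of Theorem \ref{thm:MP}}\label{sec:MP}

Let $\mathcal C$ be the closed convex cone of nonnegative functions which are radial and nonincreasing in $x$, for a.e.\ $y$. We set
\[
V(u)=\int\left(|\nabla u|^2+|x|^2u^2\right),\qquad\Sigma=\{u\in H^1(X):V(u)<\infty\}.
\]
The Hilbert space $\Sigma$ embeds compactly in $L^2$ and in $L^p$, since $p$ is now subcritical.

Let $u^*\in\mathcal C$ be the Schwarz rearrangement of $|u|$ in the variable $x$. The map $u\mapsto u^*$ preserves all $L^q$ norms, is $1$-Lipschitz in $L^q$, and does not increase $K_x$ or $\int|x|^2u^2$ \cite{LL}. It does not increase $K_y$ either, because, with $H_\tau$ the heat kernel of $M^k$,
\[
K_y(u)=\lim_{\tau\to0}\frac1{2\tau}\iint_{M^k\times M^k}H_\tau(y,y')\,\|u(\cdot,y)-u(\cdot,y')\|^2_{L^2(\R^N)} .
\]

\begin{lemma}\label{lem:geom}
Under the assumptions of Theorem \ref{thm:MP}, there are $w_0,w_1\in S_\rho\cap\Sigma\cap\mathcal C$ satisfying \eqref{eq:c}, with $c>m_\rho(t)$ in the first case and $c>I_\rho$ in the second.
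\end{lemma}

\begin{proof}
Let $w_1\in S_\rho$ be a multiple of $\zeta(|x|/r)\zeta(\dist(y,y_0)/r)$, with $\zeta$ a nonincreasing cut-off and $r$ small. Then $K(w_1)\sim r^{-2}$ and $P(w_1)\sim r^{-\theta}$, with $\theta>2$. So $K(w_1)\to\infty$ and $E(w_1)\to-\infty$ as $r\to0$.

If $\rho<\rlin$, take $w_0=Z_\rho$ and use Proposition \ref{prop:lin}. If $\rho<\rex(t)$, then by \eqref{eq:gap} and density there is $u\in S_\rho\cap\Sigma$ with $K(u)<t\rho^2$ and $E(u)<\rho^2f(t)$. We take $w_0=u^*$. Every path in $\Gamma$ contains a point $v$ with $K(v)=t\rho^2$. Approximating $v$ by $v^h$, $h\uparrow1$, we see that $E(v)\ge\rho^2f(t)$. Hence $c\ge\rho^2f(t)$, and \eqref{eq:gap} concludes the proof.
\end{proof}

For $0<\eps\le1$, let $E_\eps=E+\frac\eps2V$. Let $c_\eps\ge c$ be the mountain pass level of $E_\eps$ over the paths from $w_0$ to $w_1$ which are continuous in $S_\rho\cap\Sigma$. For small $\eps$ we have $c_\eps>\max_iE_\eps(w_i)$.

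\begin{lemma}\label{lem:paths}
We have $c_\eps\to c$ as $\eps\to0$. Moreover, $c_\eps$ does not change if only paths in $\mathcal C$ are allowed.
\end{lemma}

\begin{proof}
Given $\gamma\in\Gamma$, take a fine partition $(s_i)$ of $[0,1]$ and approximate the interior nodes $\gamma(s_i)$ by elements of $\Sigma$. Interpolating linearly and normalizing in $L^2$, we get a path in $S_\rho\cap\Sigma$ which is uniformly close to $\gamma$ in $H^1$. This proves the first claim.

Given a path $\gamma$ in $S_\rho\cap\Sigma$, let $\tilde\gamma$ be built in the same way from the nodes $\gamma(s_i)^*$. It lies in $\mathcal C$. Consecutive nodes are close in $L^2\cap L^p$, and $K$, $V$ are convex. Therefore $E_\eps(\tilde\gamma(s))\le E_\eps(\gamma(s))+o(1)$, uniformly in $s$, as the mesh tends to $0$.
\end{proof}

We use the following case of \cite[Thm.~2.1]{BCJS}.

\begin{theorem}[\cite{BCJS}]\label{thm:BCJS}
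Let $\Phi\in C^2(\Sigma)$, with $\Phi'$ and $\Phi''$ H\"older continuous on bounded sets. Suppose that its mountain pass level $c_\Phi$ on $S_\rho\cap\Sigma$, between $w_0$ and $w_1$, exceeds $\max_i\Phi(w_i)$. Let $\delta_j\to0^+$, and let $\gamma_j$ be paths with $\max\Phi\circ\gamma_j\le c_\Phi+\delta_j$ such that the sets $\gamma_j([0,1])\cap\{\Phi\ge c_\Phi-\delta_j\}$ are uniformly bounded. Then, for large $j$, there are $u_j\in\gamma_j([0,1])$ and $\zeta_j\to0^+$ such that $|\Phi(u_j)-c_\Phi|\le\delta_j$, the constrained differential of $\Phi$ at $u_j$ tends to $0$, and every subspace of $u_j^\perp$ on which
\[
\Phi''(u_j)[v,v]-\rho^{-2}\,\Phi'(u_j)[u_j]\,\|v\|_2^2<-\zeta_j\|v\|_\Sigma^2\qquad(v\ne0)
\]
has dimension at most $1$.
\end{theorem}

Given $u$, we call a bounded Lipschitz function $\chi$ \emph{good} if
\begin{equation}\label{eq:good}
\alpha\int\chi^2|u|^p\le2\int|\nabla\chi|^2u^2,
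\end{equation}
and \emph{bad} otherwise.

\begin{lemma}\label{lem:approx}
For almost every small $\eps$ there are $u=u_\eps\in S_\rho\cap\Sigma\cap\mathcal C$ and $\omega=\omega(\eps)\in\R$ such that
\begin{equation}\label{eq:eps}
-(1+\eps)\Delta u+\eps|x|^2u+\omega u=u^{1+\alpha},\qquad E_\eps(u)=c_\eps ,
\end{equation}
and there are no three bad functions with pairwise disjoint supports.
\end{lemma}

\begin{proof}
The map $\eps\mapsto c_\eps$ is nondecreasing. Let $\eps$ be a point of differentiability, take $\eps_j\downarrow\eps$, and put $\delta_j=(c_\eps'+2)(\eps_j-\eps)$. For large $j$, Lemma \ref{lem:paths} gives paths $\gamma_j$ in $\mathcal C$ on which $E_\eps\le E_{\eps_j}\le c_\eps+\delta_j$. At the points of $\gamma_j$ where $E_\eps\ge c_\eps-\delta_j$ we have
\[
V=2\,\frac{E_{\eps_j}-E_\eps}{\eps_j-\eps}\le4(c_\eps'+2).
\]
Theorem \ref{thm:BCJS} yields a bounded Palais--Smale sequence $(u_j)\subset\mathcal C$ for $E_\eps$. A subsequence converges in $L^2\cap L^p$, and its multipliers converge. Testing with $u_j-u$, where $u$ is the limit, gives convergence in $\Sigma$. So \eqref{eq:eps} holds.

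The form $Q=E_\eps''(u)+\omega\|\cdot\|_2^2$ cannot be negative definite on a space of dimension $3$. Indeed, such a space meets $u_j^\perp$ in dimension at least $2$, against Theorem \ref{thm:BCJS} for large $j$. Testing \eqref{eq:eps} with $\chi^2u$ gives
\begin{equation}\label{eq:local}
(1+\eps)\int|\nabla(\chi u)|^2+\int(\eps|x|^2+\omega)\chi^2u^2=\int\chi^2u^p+(1+\eps)\int|\nabla\chi|^2u^2 .
\end{equation}
Thus $Q(\chi u)=(1+\eps)\int|\nabla\chi|^2u^2-\alpha\int\chi^2u^p$, which is negative if $\chi$ is bad. The last claim follows.
\end{proof}

In the next two lemmas, constants are independent of $\eps$.

\begin{lemma}\label{lem:bound}
The multipliers $\omega(\eps)$ and the norms $\|u_\eps\|$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:eps},
\begin{equation}\label{eq:level}
\frac\alpha pP(u)=2c_\eps+\omega\rho^2,\qquad K(u)\le P(u)-\omega\rho^2 .
\end{equation}
So $\omega$ is bounded below, and it is enough to bound it above. Suppose that $\omega$ is large; then $P(u)\le C\omega$. For small $r$, let $(z_i)$ be a maximal $r$-separated subset of $X$, and let
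\[
\chi_i=\min\left\{1,\left(2-\dist(\cdot,z_i)/r\right)^+\right\}.
\]
Then $\sum_i\chi_i^2\ge1$. Moreover, for some $C_0$ independent of $r$, we have $\sum_i|\nabla\chi_i|^2\le C_0r^{-2}$, each support has volume at most $C_0r^n$, and each support meets at most $C_0$ supports. By Lemma \ref{lem:approx}, at most $2C_0$ of the $\chi_i$ are bad. For the good ones, \eqref{eq:good} and \eqref{eq:local} give
\[
\omega\int\chi_i^2u^2\le\left(2+\frac2\alpha\right)\int|\nabla\chi_i|^2u^2 .
\]
Choosing $r^2=2(2+2/\alpha)C_0/\omega$, we obtain $\sum_{\text{good}}\int\chi_i^2u^2\le\rho^2/2$. By H\"older's inequality,
\[
\frac{\rho^2}2\le\sum_{\text{bad}}\int\chi_i^2u^2\le Cr^{n\alpha/p}P(u)^{2/p}\le C\omega^{\frac{4-n\alpha}{2p}} .
\]
Since $n\alpha>4$, this bounds $\omega$.
\end{proof}

The next estimate prevents loss of mass at infinity, even if $\omega(\eps)\to0$. The test functions are of the kind used for stable solutions in \cite{Farina}.

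\begin{lemma}\label{lem:tight}
For $R\ge1$ we have $\int_{\{|x|>R\}}u_\eps^2\le CR^{N-4/\alpha}$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta:\R\to[0,1]$, supported in $(1/2,4)$ and equal to $1$ on $[1,2]$. For $j\in\mathbb Z$ put $\xi_j=\zeta(2^{-j}|x|)$ and $A_j=\{2^j\le|x|<2^{j+1}\}\times M^k$. Let $q=p/\alpha$, so that $(q-1)p=2q$. If $\xi_j^q$ is good, then
\[
\int\xi_j^{2q}u^p\le C\int\xi_j^{2q-2}|\nabla\xi_j|^2u^2\le C\left(\int\xi_j^{2q}u^p\right)^{2/p}\left(\int|\nabla\xi_j|^{2q}\right)^{\alpha/p}.
\]
Hence $\int_{A_j}u^p\le C2^{j(N-2q)}$, and H\"older's inequality gives
\begin{equation}\label{eq:annulus}
\int_{A_j}u^2\le C2^{j(N-4/\alpha)} .
\end{equation}
For any $j$, the functions $\xi_j,\xi_{j-3},\xi_{j-6}$ have disjoint supports. So $\xi_i^q$ is good for some $i\in\{j,j-3,j-6\}$. Since $u\in\mathcal C$, we have $\int_{A_j}u^2\le2^{6N}\int_{A_i}u^2$. Therefore \eqref{eq:annulus} holds for every $j$, with a larger constant. As $N<4/\alpha$, we conclude by summing over $j$.
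\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:MP}]
By Lemma \ref{lem:bound}, along a sequence $\eps\to0$ we have $u_\eps\rightharpoonup u$ in $H^1(X)$ and $\omega(\eps)\to\omega$. By Lemma \ref{lem:tight} the convergence is strong in $L^2$, and by interpolation in $L^p$. So $u\in S_\rho$ is a nonnegative, hence positive, solution of \eqref{eq:main}. By \eqref{eq:level} and Lemma \ref{lem:paths},
\[
E(u)=\frac\alpha{2p}P(u)-\frac\omega2\rho^2=\lim c_\eps=c .
\]
If $c>I_\rho$, then $u$ is not a translate of $Z_\rho$, so it is nontrivial.
\end{proof}

\section{Proof of Proposition \ref{prop:sphere}}\label{sec:sphere}

Here $n=k+1$ and $p=2n/(n-2)$. Put $\Lambda=(n-2)^2/4$. For $N=1$, a direct computation shows that $\phi$ is a multiple of $U^{p/2}$ and $\nu=\alpha(4+\alpha)/4$. Since $\mu_1=k$, we get $\mu_1/\nu=\Lambda$. By Proposition \ref{prop:lin} and Theorem \ref{thm:main}, it is enough to prove that every local minimizer $u>0$ is trivial.

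First, $\omega>0$. Otherwise $\omega=0$, and the average of $u$ over $\sph^k$ would be a positive concave function in $L^2(\R)$.

The substitution $\xi=e^xy$, $v(\xi)=|\xi|^{-(n-2)/2}u(x,y)$ is an isomorphism of $H^1(X)$ onto $D^{1,2}(\R^n)$. It gives
\begin{equation}\label{eq:EF}
\int_{\R^n}|\nabla v|^2=K(u)+\Lambda\rho^2,\qquad\int_{\R^n}v^p=P(u),\qquad-\Delta v-\frac{\Lambda-\omega}{|\xi|^2}v=v^{p-1}.
\end{equation}
Composing $(x,y)\mapsto\xi$ with the inverse stereographic projection, we obtain a conformal map $\Pi$ from $X$ onto $\sph^n$ minus two points, with bounded conformal factor $\Omega$. By Hersch's lemma \cite{Hersch,LY}, after composing with a M\"obius transformation we may assume that $\int\Pi_iu^2=0$ for $i=1,\dots,n+1$. We apply \eqref{eq:poinc} to each $\Pi_i$ and sum. Since $\sum_i\Pi_i^2=1$, $\sum_i|\nabla\Pi_i|^2=n\Omega^2$ and $\int\Omega^n=\mathrm{vol}(\sph^n)$, we get
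\[
\alpha P(u)\le n\int\Omega^2u^2\le n\,\mathrm{vol}(\sph^n)^{2/n}P(u)^{2/p}.
\]
Now $\mathcal S=\frac n\alpha\mathrm{vol}(\sph^n)^{2/n}$ is the best Sobolev constant of $\R^n$. By \eqref{eq:EF},
\[
P(u)\le\mathcal SP(u)^{2/p}\le K(u)+\Lambda\rho^2=P(u)+(\Lambda-\omega)\rho^2 .
\]
Hence $\omega\le\Lambda$.

If $0<\omega<\Lambda$, the coefficient $\Lambda-\omega$ in \eqref{eq:EF} lies in $(0,\Lambda)$. For such coefficients, Terracini \cite{Terracini} proved that all positive solutions in $D^{1,2}(\R^n)$ are radial. So $u$ is trivial.

If $\omega=\Lambda$, then $v$ is an extremal of the Sobolev inequality. Thus $v=G(|\xi-a|)$ for some $a\in\R^n$, with $G>0$ and $G'<0$ on $(0,\infty)$. Suppose that $a\ne0$. The function $a\cdot\nabla v$ solves the linearized equation, so it corresponds to some $\psi\in H^1(X)$ in the kernel of $Q_u$. Moreover
\[
\int u\psi=\int_{\R^n}(GG')(|\eta|)\,\frac{a\cdot\eta}{|\eta|}\,\frac{d\eta}{|\eta+a|^2}>0,
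\]
as one sees by pairing $\eta$ with $-\eta$. Hence $u-b\psi$ is orthogonal to $u$ for some $b\in\R$, while
\[
Q_u(u-b\psi)=Q_u(u)=-\alpha P(u)<0 .
\]
This contradicts \eqref{eq:Q}. So $a=0$, and $u$ is trivial. \qed

\begin{thebibliography}{99}\small

\bibitem{BU} S. Bando, H. Urakawa, Generic properties of the eigenvalue of the Laplacian for compact Riemannian manifolds, \emph{T\^ohoku Math. J.} 35 (1983), 155--172.

\bibitem{BCJS} J. Borthwick, X. Chang, L. Jeanjean, N. Soave, Bounded Palais--Smale sequences with Morse type information for some constrained functionals, \emph{Trans. Amer. Math. Soc.} 377 (2024); arXiv:2210.12626.

\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{CL} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 85 (1982), 549--561.

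\bibitem{CR} M. Crandall, P. Rabinowitz, Bifurcation, perturbation of simple eigenvalues, and linearized stability, \emph{Arch. Rational Mech. Anal.} 52 (1973), 161--180.

\bibitem{Farina} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, \emph{J. Math. Pures Appl.} 87 (2007), 537--561.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, \emph{Adv. Math. Suppl. Stud.} 7A (1981), 369--402.

\bibitem{HIJ} Z. He, N. Ikoma, C. Ji, Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials, arXiv:2609.02147.

\bibitem{Hersch} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris} 270 (1970), 1645--1648.

\bibitem{Jeanjean} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, \emph{Proc. Roy. Soc. Edinburgh A} 129 (1999), 787--809.

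\bibitem{JS} L. Jeanjean, L. Song, Multiplicity result for a mass supercritical NLS with a partial confinement, arXiv:2502.11472.

\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LY} P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} 69 (1982), 269--291.

\bibitem{LL} E. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{Luo} Y. Luo, Sharp mass-threshold for Dancer-type solutions of the focusing mass-critical NLS on $\R^d\times\mathbb T$, arXiv:2606.05707.

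\bibitem{NT} W.-M. Ni, I. Takagi, On the Neumann problem for some semilinear elliptic equations and systems of activator-inhibitor type, \emph{Trans. Amer. Math. Soc.} 297 (1986), 351--368.

\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, \emph{Anal. PDE} 7 (2014), 1807--1838.

\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Art. 133.

\bibitem{PVY} D. Pierotti, G. Verzini, J. Yu, Energy local minimizers for the nonlinear Schr\"odinger equation on product spaces, arXiv:2506.22371.

\bibitem{SVV} N. Soave, G. Verzini, L. Villata, The nonlinear Schr\"odinger equation on products of $\R^N$ and compact metric graphs, arXiv:2609.18698.

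\bibitem{Struwe} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

\bibitem{Terracini} S. Terracini, On positive entire solutions to a class of equations with a singular coefficient and critical exponent, \emph{Adv. Differential Equations} 1 (1996), 241--264.

\bibitem{TTV} S. Terracini, N. Tzvetkov, N. Visciglia, The nonlinear Schr\"odinger equation ground states on product spaces, \emph{Anal. PDE} 7 (2014), 73--96.

\bibitem{Uhlenbeck} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem{Weinstein} M. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\bibitem{Yamazaki} Y. Yamazaki, Stability of line standing waves near the bifurcation point for nonlinear Schr\"odinger equations, \emph{Kodai Math. J.} 38 (2015), 65--96.

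\end{thebibliography}
\end{document}
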